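\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\rr}{\mathbb{R}}

\begin{document}
\title{Colouring multijoints with one polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be a finite set of multijoints formed by a generic family $L_1,\dots,L_d$ of collections of lines in $\ff^d$, where $\ff$ is any field. Carbery and Valdimarsson showed that $J$ can be $d$-coloured so that no line of $L_j$ carries more than $C_d|J|^{1/d}$ points of colour $j$. We give a short, self-contained proof, with $C_d=(d!)^{1/d}$, in which the colouring is read off from the orders of vanishing of a single polynomial. We also observe that the theorem is false without genericity.
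\end{abstract}
\maketitle

\section{Introduction}
\noindent
Fix a field $\ff$ and a family $\mathcal{L}=\{L_1,\dots,L_d\}$ of pairwise disjoint sets of lines in $\ff^d$, and think of the lines in $L_j$ as having colour $j$. A \emph{multijoint} of $\mathcal{L}$ is a point common to $d$ lines, one of each colour, with linearly independent directions. We call $\mathcal{L}$ \emph{generic} if any $d$ concurrent lines, one of each colour, have linearly independent directions.

\medskip
\noindent
The purpose of this note is to give a simple proof of the following theorem of Carbery and Valdimarsson \cite{CV}.

\begin{thm}\label{thmmain}
Suppose that $\mathcal{L}$ is generic. Then every finite set $J$ of multijoints of $\mathcal{L}$ admits a colouring $\kappa:J\to\{1,\dots,d\}$ such that
$$|\{x\in J\cap l \,:\, \kappa(x)=j\}|\leq (d!\,|J|)^{1/d}$$
whenever $1\leq j\leq d$ and $l\in L_j$.
\end{thm}

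\begin{remark}
The bound is stated in \cite{CV} as $C_d|J|^{1/d}$, with $C_d$ unspecified. Examples given there show that neither the exponent $1/d$ nor the number of colours can be reduced.
\end{remark}

\begin{remark}
The proof rests on two facts. A homogeneous linear system with more unknowns than equations has a non-zero solution, and a non-zero polynomial in one variable has no more roots than its degree. There is no induction, recolouring or differentiation, and all fields are treated alike.
\end{remark}

\medskip
\noindent
Theorem~\ref{thmmain} was motivated by Guth's proof of the endpoint multilinear Kakeya inequality \cite{G} and by the joints problem. The latter was solved with Dvir's polynomial method \cite{D}, by Guth and Katz \cite{GK} in $\rr^3$ and by Quilodr\'an \cite{Q} and Kaplan, Sharir and Shustin \cite{KSS} in $\rr^d$; see \cite{CI} for arbitrary fields. Quilodr\'an \cite[Proposition~1]{Q} showed that each joint can be assigned to a line through it so that every line receives $O(|J|^{1/d})$ joints. The extra difficulty in Theorem~\ref{thmmain} is that a point of colour $j$ counts against \emph{every} line of $L_j$ through it.

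\medskip
\noindent
In \cite{CV} this difficulty is met by adding the points one at a time and recolouring earlier points to make room. The recolouring is governed by a rooted tree attached to each colouring and by a partial order on colourings. That it never gets stuck follows from a lemma of Quilodr\'an, which in turn is proved in \cite{CI} by differentiating a polynomial of minimal degree and, in characteristic $p$, extracting a $p$-th root over the algebraic closure. Theorem~\ref{thmmain} can also be deduced from the later and stronger factorisation theorems of Carbery and Tang \cite{CT} and of Tang \cite{T}. These depend, respectively, on multilinear duality together with Zhang's multijoints inequality \cite{Z}, and on the method of handicaps of \cite{YZ,TYZ}.

\medskip
\noindent
The work closest to ours is Zhang's derivative-free proof of the joints theorem \cite[Section~2]{Z}. From it we take the idea of fixing one polynomial, examining a lowest-order monomial at each joint, and counting the roots of a one-variable coefficient. Zhang does not discuss colourings, although his ``special'' joints could also be combined with the choice of colours made below to prove Theorem~\ref{thmmain}. Passing to a point where the order of vanishing is least is a device familiar from the vanishing lemmas of Yu and Zhao \cite{YZ} and Tidor, Yu and Zhao \cite{TYZ}. What we add is the colouring rule of Claim~\ref{claim1}. Since it only compares orders of vanishing at points, we can dispense with two steps of Zhang's argument: the check that being special on a line is independent of coordinates, and the analysis of the terms of lowest order along a line.

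\medskip
\noindent
A special case shows the idea. Suppose that $J$ lies on a hypersurface of degree $m$ which is non-singular at each point of $J$. By genericity, the tangent hyperplane at $x\in J$ cannot contain lines through $x$ of all $d$ colours, so we may give $x$ a missing colour. A line of that colour through $x$ is transverse to the hypersurface, and hence meets it in at most $m$ points. To allow for singular points we need only rank the points by multiplicity.

\section{Proof of Theorem~\ref{thmmain}}
\noindent
Let $m=\lfloor (d!\,|J|)^{1/d}\rfloor$. The polynomials of degree at most $m$ in $\ff[z_1,\dots,z_d]$ form a vector space of dimension
$$\binom{m+d}{d}\geq\frac{(m+1)^d}{d!}>|J|,$$
so one of them, $P$, vanishes on $J$ and has a non-zero coefficient.

\medskip
\noindent
For $x\in J$ let $\mu(x)\geq 1$ be the \emph{order of vanishing} of $P$ at $x$, that is, the least degree of a monomial in $z$ which occurs in $P(x+z)$. An invertible linear substitution takes a non-zero homogeneous polynomial to another of the same degree, so neither $\mu$ nor $\deg P$ depends on the choice of affine coordinates.

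\begin{claim}\label{claim1}
For each $x\in J$ there is a colour $j$ such that every line $l\in L_j$ through $x$ satisfies
\begin{equation}\label{few}
|\{y\in J\cap l \,:\, \mu(y)\geq\mu(x)\}|\leq m.
\end{equation}
\end{claim}

\subsection{Construction of the colouring}
Granting the claim, let $\kappa(x)$ be any such colour. Suppose that $l\in L_j$ contains points of colour $j$, and among them choose $x$ with $\mu(x)$ least. Since $\kappa(x)=j$, inequality \eqref{few} holds for $x$ and $l$. By the choice of $x$, the set in \eqref{few} includes all the points of colour $j$ on $l$. Hence there are at most $m$ of them, which is the assertion of the theorem.

\subsection{Establishing Claim~\ref{claim1}}
If the claim fails at $x$, then for each $j$ there is a line $l_j\in L_j$ through $x$ which violates \eqref{few}. By genericity we may choose affine coordinates in which $x$ is the origin and each $l_j$ is the $z_j$-axis.

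\medskip
\noindent
Take a monomial $z_1^{a_1}\cdots z_d^{a_d}$ of degree $\mu(x)$ which occurs in $P$. As $\mu(x)\geq1$, some exponent is positive, and by symmetry we may suppose that it is $a_1$. Thus $w=z_2^{a_2}\cdots z_d^{a_d}$ has degree less than $\mu(x)$. Regard $P$ as a polynomial in $z_2,\dots,z_d$ with coefficients in $\ff[z_1]$, and let $g(z_1)$ be the coefficient of $w$. Then $\deg g\leq m$, and $g\neq0$ because $z_1^{a_1}$ occurs in it.

\medskip
\noindent
For $y=(t,0,\dots,0)\in J\cap l_1$, the coefficient of the monomial $z_1^0w$ in
$$P(y+z)=P(t+z_1,z_2,\dots,z_d)$$
is $g(t)$. If $\mu(y)\geq\mu(x)$, then $\mu(y)>\deg w$, and so $g(t)=0$. Since $g$ has at most $m$ roots, $l_1$ satisfies \eqref{few}. This contradiction proves the claim, and with it the theorem. \qed

\begin{remark}
The final remark of the arXiv version of \cite{CV} conjectures that genericity is unnecessary. With the conclusion left as it stands, this is false for every choice of constant, as a planar configuration similar to those in \cite[Section~4.1]{CI} shows. In $\rr^3$ let $J=\{1,\dots,N\}^2\times\{0\}$. Of the lines meeting $J$, put those with direction $e_1$ in $L_1$, those with direction $e_2$ in $L_2$, and those with direction $e_3$ or $e_1+e_2$ in $L_3$. Every point of $J$ is a multijoint. Exactly $N+N+(2N-1)$ of these lines lie in the plane of $J$, and under any $3$-colouring each point of $J$ lies on one of them which has its own colour. Some line therefore contains more than $N/4$ points of its own colour, whereas $|J|^{1/3}=N^{2/3}$.
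\end{remark}

\end{document}
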